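# Avoidance of traps with a C¹ field, second moments and arbitrary vanishing steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a stochastic approximation does not converge to a linearly unstable equilibrium, assuming only a $C^1$ vector field, steps tending to zero, and noise that has bounded conditional variance and excites the unstable subspace. This removes the Hölder, higher-moment and summability hypotheses of Raimond and Tarrès. It also proves the theorem of Brandière and Duflo under its original hypotheses. The method extends to continuous time, non-isolated equilibria, normally repelling sets and some noises of infinite variance. Examples show that neither differentiability of the field nor moments of every order below two would suffice.

## 1. Introduction

Consider an adapted sequence in $\mathbb R^d$ satisfying
$$X_{n+1}=X_n+\gamma_{n+1}f(X_n)+c_{n+1}(\varepsilon_{n+1}+r_{n+1}),\qquad \mathbb E_n\varepsilon_{n+1}=0. \tag{1}$$
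Here $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$, the field $f$ is Borel, and $\varepsilon,r$ are adapted. The steps $\gamma_n,c_n\ge0$ are deterministic, with $c_n>0$ infinitely often. A zero $x^*$ of $f$ is *unstable* if $Df(x^*)$ has eigenvalues with positive real part. Let $\Pi$ be the spectral projection for those eigenvalues.

### 1.1 Known results

Pemantle [P] proved $\mathbb P(X_n\to x^*)=0$ for smooth fields, bounded exciting noise and polynomial steps.

Brandière and Duflo [BD, Théorème 1] stated the same conclusion when $Df$ is Lipschitz, $\sum\gamma_n=\infty$, $\gamma_n=O(c_n)$, $\sum c_n^2<\infty$, $\sum|r_n|^2<\infty$, and the noise satisfies condition (N) below. Raimond and Tarrès [RT] identified gaps in that proof, and noted that their own results do not recover the statement.

Their replacement, [RT, Theorem 2.2.4], assumes $\alpha_n^2:=\sum_{k>n}c_k^2<\infty$, $\sum|r_n|^2<\infty$, and
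$$\liminf\mathbb E_n|\Pi\varepsilon_{n+1}|^2>0,\qquad \limsup\mathbb E_n|\varepsilon_{n+1}|^a<\infty\ \text{ for some }a>2. \tag{2}$$
Unless $\Pi=I$, it also requires, for some $\nu\in(0,1]$,
$$f\in C^{1+\nu},\qquad \sum_{k>n}\gamma_k^2=O(\alpha_n),\qquad \sum_{k>n}|c_k(I-\Pi)\varepsilon_k|^{1+\nu}=o(\alpha_n). \tag{3}$$
For $\gamma_n=c_n=n^{-b}$ and noise of order one, (3) forces $b\nu>1/2$. At a saddle, the continuous-time result [RT, Theorem 2.1.4] needs a similar jump condition, and either $f\in C^2$, or $f\in C^{1+\nu}$ with purely discontinuous noise. The variants [RT, Theorems 2.1.5, 2.2.5] use hyperbolicity, a flatness condition and rate conditions instead.

For normally repelling sets, [B, Theorem 9.1], [T] and [RT, Theorem 2.3.1] need bounded noise and $C^{1+\nu}$ regularity with $\nu>1/2$. Benaïm and Faure [BF, §3] reach $C^1$ manifolds when the rescaled noise asymptotically charges every open set. For (1), they verify this when $\gamma_n=c_n=1/n$, $r=0$, a conditional moment of order above two is bounded, and the conditional covariance is a continuous, uniformly elliptic function of $X_n$.

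The recent theorem of Qiu, Ma, Milzarek and Zhang [Q] is not comparable with these results or with ours. It needs no excitation, but requires an absolutely continuous initial law and invertible sampled update maps that are differentiable near the equilibrium.

### 1.2 New results

Let $\mu>0$. A compact set $K$ is a **trap of rate $\mu$** in either of the following cases.

**Type E (equilibria).** Every $x\in K$ is a zero of $f$ at which $f$ is strictly differentiable, and $Df(x)$ has no eigenvalue of real part $\mu$. Strict differentiability means that the Lipschitz constant of $y\mapsto f(y)-Df(x)y$ on $B(x,r)$ tends to $0$ with $r$. It holds if $f$ is $C^1$. Let $\Pi(x)$ be the spectral projection for the eigenvalues of real part greater than $\mu$. Let $\mathcal C_K$ be the event that $X$ converges to a point of $K$.

**Type M (normally repelling sets).** The field is $C^1$ near $K$, and $K$ is invariant under its flow $\Phi$. The set $K$ lies in an embedded $C^1$ submanifold $S$, and $\Phi_\tau(S\cap O)\subset S$ for some neighbourhood $O$ of $K$ and all small $\tau\ge0$. With $\Pi(p)$ the orthogonal projection onto $(T_pS)^\perp$, there is $c>0$ such that
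$$|\Pi(\Phi_\tau p)D\Phi_\tau(p)y|\ge ce^{\mu\tau}|\Pi(p)y|\qquad(p\in K,\ y\in\mathbb R^d,\ \tau\ge0). \tag{4}$$
Let $\mathcal C_K=\{\operatorname{dist}(X,K)\to0\}$. This class contains the repelling sets of [B, BF, RT].

In both cases $\Pi$ is continuous on $K$. We extend it to a bounded, uniformly continuous function on $\mathbb R^d$. An unstable zero of a $C^1$ field is a trap of type E for small $\mu$, and we then take $\Pi$ constant.

Put $A_n=\gamma_1+\dots+\gamma_n$.

**Theorem 1.** *Let $X$ satisfy (1) with $\gamma_n\to0$, and let $K$ be a trap. Let $\Gamma$ be the event on which*
$$\limsup\mathbb E_n|\varepsilon_{n+1}|^2<\infty,\qquad \liminf\mathbb E_n|\Pi(X_n)\varepsilon_{n+1}|>0, \tag{N}$$
$$\sum_{k>n:\ A_k-A_n\le1}|r_k|^2\longrightarrow0. \tag{R}$$

*(a) If $K$ is of type E, then $\mathbb P(\Gamma\cap\mathcal C_K)=0$.*

*(b) If $K$ is of type M and $\gamma_n=O(c_n)$, the same holds once the Kushner–Clark condition is included in $\Gamma$:*
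$$\sup_{k>n:\ A_k-A_n\le1}\Big|\sum_{n<i\le k}c_i(\varepsilon_i+r_i)\Big|\longrightarrow0. \tag{KC}$$

Condition (2) implies (N) by Hölder's inequality. Condition (R) holds if $r_n$ is a square-summable sequence plus $o(\sqrt{\gamma_n})$. If $\sum c_n^2<\infty$, then (KC) follows almost surely from (N) and (R), by martingale convergence and Cauchy–Schwarz.

Part (a) therefore drops all of (3), the moment of order $a>2$, and the square-summability of $c_n$. It imposes no relation between $c_n$ and $\gamma_n$, and it contains the statement of [BD]. The only case of [RT, Theorem 2.2.4] it does not contain is $\Pi=I$ with $\gamma_n\not\to0$. Part (b) contains [RT, Theorem 2.3.1] and the result of [BF] for (1).

**Theorem 2.** *Let $K$ be a trap and $X$ a càdlàg adapted process. Suppose that on an event $\Gamma$,*
$$X_t=X_0+\int_0^t\gamma_sf(X_s)\,ds+M_t+R_t.$$
*Here $\gamma\ge0$ is deterministic and locally integrable, $M$ is a locally square integrable martingale, and $R$ is càdlàg, adapted and of finite variation. Put $M^+=\int\Pi(X_-)\,dM$. Let $\alpha_t>0$ be deterministic with $\alpha_t\to0$, and suppose that almost surely on $\Gamma$,*
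$$\langle M\rangle_{t,\infty}=O(\alpha_t^2),\qquad \alpha_t^2=O(\langle M^+\rangle_{t,\infty}),\qquad \int_{(t,\infty)}|dR|=o(\alpha_t).$$
*Suppose also that for every $t$ and every stopping time $U>t$, almost surely on $\Gamma$,*
$$\mathbb E\big[|\Delta M^+_U|^21_{U<\infty}\mid\mathcal F_t\big]\le\mathcal E_t\,\kappa\big(\mathbb P(U<\infty\mid\mathcal F_t)\big). \tag{5}$$
*In (5), $\mathcal E$ is adapted with $\mathcal E_t=O(\alpha_t^2)$ on $\Gamma$, and $\kappa:[0,1]\to[0,1]$ is nondecreasing with $\kappa(0+)=0$. Then $\mathbb P(\Gamma\cap\mathcal C_K)=0$.*

These noise hypotheses follow from those of [RT], where $\kappa(0+)=0$ is used implicitly. So the alternatives (i)–(iii) in [RT, Theorem 2.1.4] can be replaced by the single condition that $x^*$ is unstable.

**Corollary 3.** *Let $X$ satisfy (1) with $\gamma_n\to0$.*

*(a) Let $f\in C^1(\mathbb R^d)$. Suppose that almost surely (R) holds, $\limsup\mathbb E_n|\varepsilon_{n+1}|^2<\infty$, and $\liminf_n\inf_{|v|=1}\mathbb E_n|v\cdot\varepsilon_{n+1}|>0$. Then almost surely $X$ converges to no unstable zero, even if there are uncountably many.*

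*(b) Let $f$ be $C^1$ near an unstable zero $x^*$, and let $r=0$ and $c_n=O(\gamma_n)$. Suppose that for some $\beta\in(1,2)$ and $L\ge1$, and all $n$ and $x\ge1$,*
$$\mathbb P(|\varepsilon_{n+1}|>x\mid\mathcal F_n)\le Lx^{-\beta},\qquad \mathbb P(|\Pi\varepsilon_{n+1}|>x\mid\mathcal F_n)\ge L^{-1}x^{-\beta}.$$
*Then $\mathbb P(X_n\to x^*)=0$.*

**Method.** The barrier $\nu>1/2$ comes from summing the absolute values of one-step Taylor errors. We linearise over blocks of bounded ODE time instead. The main new ingredient, Lemma 5, shows that the block errors need only be small in $\ell^2$, and $C^1$ regularity gives this.

Comparison with the flow over blocks and expansion of the distance to $S$ are ideas from [B, BF]. The use of Lévy's zero–one law is standard in this subject [T, RT]. We also use the classical Lyapunov–Perron construction; see [MB, Q] for non-autonomous centre-stable sets in saddle avoidance.

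## 2. A general theorem

The filtration satisfies the usual conditions. Let $A$ be deterministic, càdlàg and nondecreasing, with $A_0=0$ and $\Delta A_t\to0$ as $t\to\infty$. Write $[A]_t=\sum_{s\le t}(\Delta A_s)^2$. For a càdlàg adapted process $X$, define $W$ by
$$X_t=X_0+\int_{(0,t]}f(X_{s-})\,dA_s+W_t .$$
Changing $f$ away from $K$ does not change the late increments of $W$ on $\mathcal C_K$. We therefore assume that $f$ is bounded and, for type M, that it is $C^1$ with compact support.

Fix $\lambda\in[0,\mu)$. Put $s_k=\inf\{s:A_s\ge k\}\in[0,\infty]$ and $I_k=[s_k,s_{k+1}]\cap[0,\infty)$. Let $\operatorname{osc}(Z;I)=\sup_{s,t\in I}|Z_t-Z_s|$, which is $0$ if $I$ is empty. Define
$$\|Z\|_n^2=\sum_{k\ge0}e^{-2\lambda k}\operatorname{osc}\big(Z;I_k\cap[n,\infty)\big)^2,\qquad Q(M)^2=\int_0^\infty e^{-2\lambda A_s}\,d[M]_s ,$$
where $[M]=\sum_i[M^i]$. For large $n$ we have $k\le A_s\le k+2$ on $I_k\cap[n,\infty)$.

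The next theorem says that convergence to a trap forces the unstable part of the noise to be negligible.

**Theorem 4.** *Let $K$ be a trap of rate $\mu$, and let $G\subset\mathcal C_K$ belong to $\mathcal F_\infty$. Let $a_n>0$ be constants and $M^n$ local martingales vanishing on $[0,n]$. Assume:*

1. *The variables $Q(M^n)/a_n$ are uniformly integrable.*
2. *$\|W-M^n\|_n/a_n\to0$ in probability on $G$.*
3. *For type M only: $\|[A]\|_n=o(a_n)$, and $\sup_k\operatorname{osc}(W;I_k\cap[n,\infty))\to0$ almost surely on $G$.*

*Then $a_n^{-1}Q\big(\int\Pi(X_-)\,dM^n\big)\to0$ in probability on $G$.*

## 3. Proof of Theorem 4

### 3.1 Standard tools

Put $\Lambda_n=\{\mathbb P(G\mid\mathcal F_n)>1/2\}$. By Lévy's zero–one law, $\mathbb P(\Lambda_n\triangle G)\to0$.

Let $Y$ be a local martingale with $Y_0=0$, and put $Y^*=\sup_t|Y_t|$. Let $\psi$ be convex and increasing, with $\psi(0)=0$ and $\psi(2x)\le C\psi(x)$. The Burkholder–Davis–Gundy (BDG) inequalities [DM, Ch. VII] state that $\mathbb E\psi(Y^*)$ and $\mathbb E\psi([Y]_\infty^{1/2})$ are comparable, with constants depending only on $\psi$ and the dimension. They give the following fact, in discrete or continuous time.

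**(F)** *For a sequence of such local martingales, $[Y]_\infty^{1/2}$ is uniformly integrable if and only if $Y^*$ is. In that case, $Y_\infty\to0$ in probability if and only if $[Y]_\infty\to0$ in probability.*

For the first assertion, the function in de la Vallée-Poussin's criterion can be chosen to be such a $\psi$ [Me]. For the second, uniform integrability turns convergence in probability into convergence in $L^1$. Doob's weak maximal inequality and BDG with $\psi(x)=x$ then make each condition equivalent to $\mathbb EY^*\to0$.

For scalars and vectors, put
$$\phi(x)=\sqrt{1+|x|^2}-1 .$$
This function is convex and admissible in BDG. It satisfies $|\nabla\phi|\le1$, $\phi(x)\le\min(|x|,|x|^2/2)$, and
$$|x|^2=2\phi(x)+\phi(x)^2. \tag{6}$$

### 3.2 The key lemma

**Lemma 5.** *Let the following objects depend on $n$: a filtration $(\mathcal G_j)_{j\ge0}$, adapted random vectors $V_j$, $\mathcal G_{j+1}$-measurable vectors $\zeta_j$ with $\mathbb E[\zeta_j\mid\mathcal G_j]=0$, and random variables $e_j\ge0$. Suppose that $(\sum_j|\zeta_j|^2)^{1/2}$ is uniformly integrable in $n$, and that $\sum_je_j^2\to0$ in probability. Suppose that, with probability tending to one,*
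$$\sup_j|V_j|<\infty\qquad\text{and}\qquad |V_j+\zeta_j|\le\tfrac12|V_{j+1}|+e_j\quad\text{for all }j. \tag{7}$$
*Then $\sum_j|\zeta_j|^2\to0$ in probability.*

*Proof.* Let $N_k=\sum_{j<k}\nabla\phi(V_j)\cdot\zeta_j$. By (F), this martingale converges, $\mathbb EN_\infty=0$, and the limits $N_\infty$ are uniformly integrable in $n$.

Work on the event where (7) holds and $\sum e_j^2<\infty$. Using convexity twice,
$$\phi(V_j)+\nabla\phi(V_j)\cdot\zeta_j\le\phi(V_j+\zeta_j)\le\tfrac12\phi(V_{j+1})+\tfrac12\phi(2e_j)\le\tfrac12\phi(V_{j+1})+e_j^2 .$$
Summing over $j<k$ gives
$$\tfrac12\sum_{j<k}\phi(V_j)+N_k\le\tfrac12\phi(V_k)+\sum_je_j^2 .$$
Since $V_k$ and $N_k$ are bounded in $k$, the series $\sum\phi(V_j)$ converges. Hence $\phi(V_k)\to0$, and
$$\tfrac12\sum_j\phi(V_j)+N_\infty\le\sum_je_j^2 . \tag{8}$$

Now let $n\to\infty$. By (8), the positive part of $N_\infty$ tends to $0$ in probability, and therefore in $L^1$. As $\mathbb EN_\infty=0$, it follows that $N_\infty\to0$ in $L^1$. Using (8) again, $\sum\phi(V_j)\to0$ in probability. By (6), so does $\sum|V_j|^2$. The lemma follows from $|\zeta_j|\le|V_j|+\frac12|V_{j+1}|+e_j$. ∎

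### 3.3 Linearisation on a block

Values at time $\infty$ are understood as limits. These exist wherever we use them.

**Lemma 6.** *Fix $T$, a bound $\ell$, a modulus of continuity, and $\delta\in(0,1]$. Let $u$ be large enough, and let $u<v\le\infty$ with $A_v-A_u\le T+1$. Let $\mathsf H$ be an $\mathcal F_u$-measurable matrix function on $[0,T+1]$ with the given bound and modulus. Define*
$$\mathsf P'=\mathsf H\mathsf P,\quad\mathsf P(0)=I,\qquad P_s=\mathsf P(A_s-A_u),\qquad H_s=\mathsf H(A_{s-}-A_u).$$
*Let $M$ be a local martingale and $\omega=\operatorname{osc}(M;[u,v])$. Suppose that on some event a càdlàg process $D$ satisfies, on $[u,v]$,*
$$D_s=D_u+\int_{(u,s]}b\,dA+M_s-M_u+\rho_s,\qquad |b_s-H_sD_{s-}|\le\delta|D_{s-}| .$$
*Then almost surely on that event, with $C=C(T,\ell)$,*
$$\sup|D|\le C\big(|D_u|+\omega+\sup|\rho|\big),$$
$$\Big|D_v-P_vD_u-\int_{(u,v]}P_vP_s^{-1}\,dM_s\Big|\le C\big(\delta|D_u|+\delta\omega+\sup|\rho|\big).$$

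*Proof.* The first bound is Gronwall's inequality for the measure $dA$.

We have $dP_s=\tilde H_sP_{s-}\,dA_s$, where $\tilde H_s=H_s$ if $\Delta A_s=0$, and $\tilde H_s=(P_sP_{s-}^{-1}-I)/\Delta A_s$ otherwise. Since $\Delta A_s\to0$, we have $|\tilde H_s-H_s|\le\delta$ when $u$ is large.

On $(u,v]$ the process $P$ is predictable and of finite variation. By integration by parts [JS, I.4.49], the process $Z_s=P_s(D_u+\int_{(u,s]}P^{-1}dM)$ solves $dZ=\tilde HZ_-\,dA+dM$. Thus
$$|D_s-Z_s|\le(\ell+1)\int_{(u,s]}|D_--Z_-|\,dA+2\delta(T+1)\sup|D|+\sup|\rho| .$$
Gronwall's inequality and the first bound give the second. ∎

### 3.4 Reduction to the key lemma

Let $T\ge2$ be an integer. Given $n$, write $M=M^n$, and define $m$ by $s_{mT}\le n<s_{(m+1)T}$. Put
$$u_0=n,\qquad u_j=s_{(m+j)T}\ \ (j\ge1),\qquad \tau_j=A_{u_{j+1}}-A_{u_j}.$$
Let $\omega_j$ be the oscillation of $M$ on $[u_j,u_{j+1}]$. Let $\rho_j$ be the oscillation of $W-M$ there, plus that of $[A]$ for type M.

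If $A_\infty=\infty$, then for large $n$ we have $\tau_0\le T+1$ and $|\tau_j-T|\le1$ for $j\ge1$.

If $A_\infty<\infty$, then $u_1=\infty$ for large $n$, so there is a single block. In that case, for $j\ge1$, the quantities $V_j,\omega_j,\rho_j$ and the block integrals below are defined to be $0$. Also, $X$ converges on $G$ to a point of $K$; for type M this follows from assumption 3.

**Proposition 7.** *There are $T$ and $C$ with the following property. For every small $\delta>0$ and all large $n$, there exist $\mathcal F_{u_j}$-measurable vectors $V_j$, a predictable matrix process $B$ with $|B|\le C$, and events $G_n\subset G$ with $\mathbb P(G\setminus G_n)\to0$, such that on $G_n$ we have $\sup_j|V_j|<\infty$ and*
$$\Big|V_j+\int_{(u_j,u_{j+1}]}B\,dM\Big|\le\tfrac12e^{-\lambda T}|V_{j+1}|+C(\delta\omega_j+\rho_j)\qquad(j\ge0), \tag{9}$$
$$|\Pi(X_{s-})y|\le C\big(|B_sy|+\delta|y|\big)\qquad(s>n,\ y\in\mathbb R^d). \tag{10}$$

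In the proof, constants do not depend on $\delta$, $n$ or $j$.

*Proof for type E.*

**Choice of $T$.** Strict differentiability makes $Df$ continuous on $K$. By compactness there are $C_0,\eta>0$ such that, for $x\in K$, $H=Df(x)$, $\Pi=\Pi(x)$ and $\tau\ge0$,
$$|e^{-\tau H}\Pi|\le C_0e^{-(\mu+\eta)\tau},\qquad |e^{\tau H}(I-\Pi)|\le C_0e^{(\mu-\eta)\tau}.$$
Choose $T$ so large that $q:=e^{\mu T}\ge2e^{\lambda T}$ and
$$|e^{-\tau H}\Pi|\le\frac1{2q},\qquad |e^{\tau H}(I-\Pi)|\le\frac q2\qquad\text{for }|\tau-T|\le1. \tag{11}$$

**Localisation.** Cover $K$ by finitely many balls $B(x_i,r_i)$ with $x_i\in K$, chosen so that on $\bar B(x_i,2r_i)$ the map $f-Df(x_i)$ is $\delta$-Lipschitz and $|\Pi(\cdot)-\Pi(x_i)|\le\delta$. Let $i$ be the first index with $X_n\in B(x_i,r_i)$, or $i=1$ if there is none. Let $G_n$ be the part of $G$ on which $X_s\in B(x_i,2r_i)$ for all $s\ge n$. Each point of $G$ lies in $G_n$ for large $n$.

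The index $i$ is $\mathcal F_n$-measurable, so we may construct $V_j$ and $B$ separately for each of its values. Translate $x_i$ to $0$, and write $H=Df(0)$ and $\Pi=\Pi(0)$. Put $F(x)=Hx+(f-H)(\pi x)$, where $\pi$ is the nearest-point projection onto $\bar B(0,2r_i)$. Then $F=f$ on that ball, and $F-H$ is globally $\delta$-Lipschitz.

Let $\varphi_j$ be the solution map, from time $u_j$ to time $u_{j+1}$, of the deterministic equation
$$dz=F(z_-)\,dA. \tag{12}$$
If $A_\infty<\infty$ and $j\ge1$, let $\varphi_j$ instead be the time-$T$ map of $\dot z=F(z)$, and put $\tau_j=T$. Lemma 6, applied with $M=0$ to the difference of two solutions, gives
$$\varphi_j=L_j+\psi_j,\qquad L_j=e^{\tau_jH},\qquad\psi_j(0)=0,\qquad\operatorname{Lip}\psi_j\le C\delta .$$

**Invariant graphs.** Fix $j\ge1$ and $y\in\ker\Pi$. On sequences $(x_k)_{k\ge j}$ with norm $\sup_kq^{j-k}|x_k|$, consider the equation
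$$x_k=L_{k-1}\cdots L_j\,y+\sum_{l=j}^{k-1}L_{k-1}\cdots L_{l+1}(I-\Pi)\psi_l(x_l)-\sum_{l\ge k}(L_l\cdots L_k)^{-1}\Pi\psi_l(x_l).$$
By (11) and variation of constants, its solutions are exactly the orbits $x_{k+1}=\varphi_k(x_k)$ of finite norm with $(I-\Pi)x_j=y$. Again by (11), the right side is a contraction with constant $C\delta$. Its fixed point is $2$-Lipschitz in $y$ for small $\delta$. Taking $k=j$ shows that $g_j(y):=\Pi x_j$ is $C\delta$-Lipschitz, with $g_j(0)=0$.

Set $h_j(x)=\Pi x-g_j((I-\Pi)x)$. Then $h_j-\Pi$ is $C\delta$-Lipschitz, and $h_j(x)=0$ exactly when the orbit starting from $x$ at index $j$ has finite norm. In particular, $\varphi_j$ maps $\{h_j=0\}$ into $\{h_{j+1}=0\}$.

For any $x$, the point $x'=x-h_j(x)$ satisfies $h_j(x')=0$. Therefore
$$h_{j+1}(\varphi_jx)=h_{j+1}(\varphi_jx)-h_{j+1}(\varphi_jx')=L_jh_j(x)+O(\delta|h_j(x)|).$$
By (11), for small $\delta$,
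$$|h_{j+1}(\varphi_jx)|\ge q|h_j(x)|\qquad(j\ge1). \tag{13}$$

**The block variables.** For each block $j\ge0$, put
$$V_j=h_{j+1}(\varphi_jX_{u_j}),\qquad B_s=\Pi e^{(A_{u_{j+1}}-A_s)H}\quad(u_j<s\le u_{j+1}).$$
On $G_n$ the $V_j$ are bounded. Inequality (10) holds because $|\Pi y|\le C|B_sy|$ and $|\Pi(X_{s-})-\Pi|\le\delta$.

Apply Lemma 6 to $D=X-z$, where $z$ solves (12) with $z_{u_j}=X_{u_j}$. Since $h_{j+1}-\Pi$ is $C\delta$-Lipschitz, we get on $G_n$
$$h_{j+1}(X_{u_{j+1}})=V_j+\int_{(u_j,u_{j+1}]}B\,dM+O(\delta\omega_j+\rho_j). \tag{14}$$
If $A_\infty=\infty$, the left side has norm at most $|V_{j+1}|/q$, by (13). If $A_\infty<\infty$, it vanishes, because $X_\infty$ is a zero of $F$ and so has a constant orbit. This proves (9).

*Proof for type M.*

**A defining map for $S$.** Cover $K$ by finitely many open sets $O_i$ carrying $C^1$ submersions $k_i$ with $k_i^{-1}(0)=S\cap O_i$. Choose $\chi_i\in C_c^\infty(O_i)$ with $\sum\chi_i^2>0$ on $K$, and set $h=(\chi_ik_i)_i$.

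The map $h$ is $C^1$, has compact support and vanishes on $S$. For $p\in K$, the kernel of $Dh(p)$ is $T_pS$. Let $C_1=\sup|Dh|$. By compactness and (4), there is $c_1>0$ such that
$$|D(h\circ\Phi_\tau)(p)y|\ge c_1e^{\mu\tau}|\Pi(p)y|\qquad(p\in K,\ \tau\ge0). \tag{15}$$
Choose $T$ with $c_1e^{\mu(T-1)}\ge4C_1e^{\lambda T}$.

**Expansion.** For $x$ near $K$, let $x'$ be a nearest point of $S$, let $p$ be a nearest point of $K$, and put $y=x-x'$. As $y\perp T_{x'}S$, we have $|\Pi(p)y|=(1+o(1))|y|$ when $\operatorname{dist}(x,K)\to0$. Local invariance gives $h(\Phi_\tau x')=0$ for $0\le\tau\le T+1$. Hence, uniformly in such $\tau$,
$$h(\Phi_\tau x)=D(h\circ\Phi_\tau)(p)y+o(|y|).$$
Also $|h(x)|\le C_1|y|$. By (15), for all $x$ in some neighbourhood of $K$,
$$|h(\Phi_\tau x)|\ge2e^{\lambda T}|h(x)|\qquad(|\tau-T|\le1). \tag{16}$$

**The block variables.** On block $j$, put
$$z_s=\Phi_{A_s-A_{u_j}}(X_{u_j}),\qquad V_j=h(z_{u_{j+1}}),\qquad B_s=D\big(h\circ\Phi_{A_{u_{j+1}}-A_s}\big)(z_s).$$
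Both $V_j$ and $B$ are bounded, and on this block they are determined by $X_{u_j}$. Since $\Phi_\tau(x)=x+\tau f(x)+O(\tau^2)$,
$$z_s=X_{u_j}+\int_{(u_j,s]}f(z_-)\,dA+O([A]_s-[A]_{u_j}).$$
Let $D=X-z$. Gronwall's inequality bounds $\sup|D|$ on the block by a constant times the sum of the oscillations of $W$ and $[A]$. By assumption 3 and $\Delta A\to0$, this bound tends to $0$ almost surely on $G$, uniformly in $j$.

Let $G_n$ be the part of $G$ on which $|D_s|$ and $\operatorname{dist}(X_s,K)$ stay, on all blocks, below a sufficiently small threshold depending on $\delta$. Then $\mathbb P(G\setminus G_n)\to0$.

By uniform continuity of $Df$, Lemma 6 applies on $G_n$ with $b=f(X_-)-f(z_-)$ and $\mathsf H(\tau)=Df(\Phi_\tau X_{u_j})$. By uniform continuity of $Dh$,
$$h(X_{u_{j+1}})=V_j+Dh(z_{u_{j+1}})D_{u_{j+1}}+O(\delta|D_{u_{j+1}}|).$$
The chain rule gives $B_s=Dh(z_{u_{j+1}})P_{u_{j+1}}P_s^{-1}$. So (14) holds with $h$ in place of $h_{j+1}$.

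Now (9) follows from (16) if $A_\infty=\infty$, and from $h(X_\infty)=0$ otherwise. Finally, on $G_n$ the points $z_s$ and $X_{s-}$ are close to a common point of $K$. So (10) follows from (15) and uniform continuity. ∎

### 3.5 End of the proof

Apply Proposition 7 with $\delta=\delta_n\to0$ so slowly that $\mathbb P(G\setminus G_n)\to0$ still holds. Put $\theta_j=e^{-\lambda(m+j)T}/a_n$, and let $\theta(s)=\theta_j$ on $(u_j,u_{j+1}]$. Then $\theta(s)$ is comparable to $e^{-\lambda A_s}/a_n$, uniformly in $s>n$ and in large $n$.

Each block is a union of at most $T$ consecutive sets $I_k\cap[n,\infty)$. So assumptions 2 and 3 give
$$\sum_j\theta_j^2\rho_j^2\to0\quad\text{in probability on }G. \tag{17}$$

We next show that $\sum_j\theta_j^2\omega_j^2$ is bounded in probability. Put $\sigma_j^2=\theta_j^2([M]_{u_{j+1}}-[M]_{u_j})$ and $\sigma=(\sum\sigma_j^2)^{1/2}$. By assumption 1, $\mathbb E\sigma$ is bounded. For $L>0$, let $\iota_j$ be the indicator of the $\mathcal F_{u_j}$-measurable event $\{\sum_{i<j}\sigma_i^2\le L\}$. Applying BDG on each block,
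$$\mathbb E\sum_j\iota_j\phi(\theta_j\omega_j)\le C\,\mathbb E\sum_j\iota_j\phi(\sigma_j)\le C(L+\mathbb E\sigma).$$
In the last step we used $\phi(\sigma_j)\le\sigma$ for the final index with $\iota_j=1$, if there is one, and $\phi(\sigma_j)\le\sigma_j^2$ for the others. All $\iota_j$ equal $1$ outside an event of probability at most $\mathbb E\sigma/\sqrt L$. Hence $\sum\phi(\theta_j\omega_j)$ is bounded in probability, and by (6) so is $\sum\theta_j^2\omega_j^2$.

Let $Y=1_{\Lambda_n}\int\theta B\,dM$. Then $[Y]_\infty^{1/2}\le CQ(M)/a_n$, so $Y^*$ is uniformly integrable by (F). We apply Lemma 5 with $\mathcal G_j=\mathcal F_{u_j}$ to the vectors $1_{\Lambda_n}\theta_jV_j$, taking
$$\zeta_j=Y_{u_{j+1}}-Y_{u_j},\qquad e_j=C1_{\Lambda_n}\theta_j(\delta_n\omega_j+\rho_j).$$
Its hypotheses hold for the following reasons.

- Uniform integrability follows from (F), applied to the discrete martingale $(Y_{u_j})_j$.
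- By (17), the preceding paragraph and $\mathbb P(\Lambda_n\setminus G)\to0$, we have $\sum e_j^2\to0$ in probability.
- By (9) and $\theta_{j+1}=e^{-\lambda T}\theta_j$, condition (7) holds on $G_n\cup\Lambda_n^c$, whose probability tends to $1$.

Thus $\sum|\zeta_j|^2\to0$ in probability. By (F) in discrete time, $Y_\infty\to0$ in probability. By (F) in continuous time, $[Y]_\infty\to0$ in probability.

The matrix bracket of $M$ has a positive semidefinite density of trace one with respect to $d[M]$. Apply (10) to the columns of the square root of this density. On $G_n\cap\Lambda_n$ this gives
$$a_n^{-2}Q\Big(\int\Pi(X_-)\,dM\Big)^2\le C[Y]_\infty+C\delta_n^2a_n^{-2}Q(M)^2 .$$
The right side tends to $0$ in probability, which proves Theorem 4. ∎

## 4. Proofs of the avoidance results

In each proof, $\Lambda_n$ is defined from $G$ as in §3.1.

### Proof of Theorem 1

Extend the sequences and the filtration to continuous time by making them constant on $[n,n+1)$. On $\mathcal C_K$, the late jumps of $W$ are $c_k(\varepsilon_k+r_k)$. For large $n$, each set $I_k\cap[n,\infty)$ is covered by two adjacent windows of $A$-length at most $1$. So (R) and (KC) apply to these sets uniformly in $k$.

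Suppose $\mathbb P(\Gamma\cap\mathcal C_K)>0$. Let $\chi_k$ be the indicator of the $\mathcal F_{k-1}$-measurable event
$$\big\{\mathbb E_{k-1}|\varepsilon_k|^2\le L,\ \ \mathbb E_{k-1}|\Pi(X_{k-1})\varepsilon_k|\ge1/L\big\}.$$
For some $L$, the event $G=\Gamma\cap\mathcal C_K\cap\{\chi_k=1\text{ for all }k\ge L\}$ has positive probability. Put $\xi_k=\chi_k\varepsilon_k$.

We claim that for any deterministic weights $p_{n,k}\ge0$ with $\sum_{k>n}p_{n,k}=1$,
$$\sum_{k>n}p_{n,k}|\Pi(X_{k-1})\xi_k|^2\ \text{ does not tend to }0\text{ in probability on }G. \tag{18}$$
Suppose it did. By Jensen's inequality, $Z_n=\sum_{k>n}p_{n,k}|\Pi(X_{k-1})\xi_k|$ would also tend to $0$ in probability on $G$. Since $Z_n$ is bounded in $L^2$, we would have $\mathbb E[Z_n1_{\Lambda_n}]\to0$. But conditioning term by term gives, for $n\ge L$,
$$\mathbb E[Z_n1_{\Lambda_n}]\ge\mathbb P(\Lambda_n\cap G)/L\longrightarrow\mathbb P(G)/L>0 .$$
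This proves (18). Now put $v_k=\sum_{s_k<i\le s_{k+1}}c_i^2\in[0,\infty]$.

**Case 1: $\sup_kv_k<\infty$.** Take
$$\lambda=\mu/2,\qquad a_n^2=\sum_{i>n}c_i^2e^{-2\lambda A_i}\in(0,\infty),\qquad M^n_t=\sum_{n<i\le t}c_i\xi_i .$$
Then $\mathbb EQ(M^n)^2\le La_n^2$, which gives assumption 1. Cauchy–Schwarz on each $I_k\cap[n,\infty)$ and (R) give $\|W-M^n\|_n=o(a_n)$ on $G$.

For type M we have $\gamma_i^2\le Cc_i\gamma_i$, and the sequence $(\gamma_i)$ itself satisfies (R). The same estimate therefore gives $\|[A]\|_n=o(a_n)$. The rest of assumption 3 is (KC).

The conclusion of Theorem 4 now contradicts (18) with $p_{n,i}=c_i^2e^{-2\lambda A_i}/a_n^2$.

**Case 2: $\sup_kv_k=\infty$.** There are integers $l_n'>l_n\ge n$, both in one $I_k$, such that $a_n^2:=\sum_{l_n<i\le l_n'}c_i^2\ge1$.

On $G$ we have $W_{l_n'}-W_{l_n}\to0$. For type E this holds because $X$ converges to a zero of $f$, and for type M it follows from (KC). By (R) and Cauchy–Schwarz, the remainder contributes $o(a_n)$ to this increment. Hence
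$$1_{\Lambda_n}a_n^{-1}\sum_{l_n<i\le l_n'}c_i\xi_i\to0\quad\text{in probability}.$$
These are terminal values of martingales bounded in $L^2$ uniformly in $n$. By (F), their brackets tend to $0$ in probability. As $\Pi$ is bounded, this contradicts (18). ∎

### Proof of Theorem 2

Replacing $\Gamma$ by $\{\mathbb P(\Gamma\mid\mathcal F_\infty)>0\}$, we may assume $\Gamma\in\mathcal F_\infty$. Suppose the conclusion fails. Then there are $L$ and an event $G\subset\Gamma\cap\mathcal C_K$ in $\mathcal F_\infty$, of positive probability, on which
$$\langle M\rangle_{n,\infty}\le L\alpha_n^2,\qquad\langle M^+\rangle_{n,\infty}\ge\alpha_n^2/L,\qquad\mathcal E_n\le L\alpha_n^2\qquad(n\ge L).$$
Take $A_t=\int_0^t\gamma_s\,ds$, $\lambda=0$, $a_n=\alpha_n$, and
$$M^n_t=\int_{(n,t]}1\{\langle M\rangle_{n,s}\le L\alpha_n^2\}\,dM_s .$$
The integrand is predictable and $\langle M^n\rangle_\infty\le L\alpha_n^2$, so assumption 1 holds. On $G$, for large $n$, we have $M^n_t=M_t-M_n$ for $t\ge n$. Hence $\|W-M^n\|_n\le\int_{(n,\infty)}|dR|=o(\alpha_n)$. Assumption 3 holds because $[A]=0$ and $W$ converges on $G$.

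Let $Y=1_{\Lambda_n}\alpha_n^{-1}\int\Pi(X_-)\,dM^n$. Theorem 4 gives $[Y]_\infty\to0$ in probability. So the stopping time $U=\inf\{s:[Y]_s\ge1\}>n$ satisfies $\mathbb P(U<\infty)\to0$.

An $\mathcal F_n$-measurable inequality that holds almost surely on $G$ also holds almost surely on $\Lambda_n$. We may therefore use (5), with $\mathcal E_n\le L\alpha_n^2$, to obtain
$$\mathbb E\langle Y\rangle_U=\mathbb E[Y]_U\le\mathbb E\min(1,[Y]_\infty)+L\,\mathbb E\kappa\big(\mathbb P(U<\infty\mid\mathcal F_n)\big)\longrightarrow0 .$$
But $\langle Y\rangle_U\ge1/L$ on $G\cap\Lambda_n\cap\{U=\infty\}$, whose probability tends to $\mathbb P(G)>0$. This is a contradiction. ∎

### Proof of Corollary 3

(a) Let $K_i$ be the set of zeros $x$ with $|x|\le i$ such that $Df(x)$ has an eigenvalue of real part at least $2/i$, and none with real part in $(0,2/i)$. Each $K_i$ is compact and is a trap of type E and rate $1/i$. Their union is the set of unstable zeros.

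On $\mathcal C_{K_i}$, the matrices $\Pi(X_n)$ tend to a nonzero projection, so (N) holds. Apply Theorem 1 for each $i$.

(b) Take $K=\{x^*\}$, $G=\mathcal C_K$, $\lambda=\mu/2$ and $M^n_t=\sum_{n<i\le t}c_i\varepsilon_i$. Put
$$a_n^\beta=\sum_{i>n}(c_ie^{-\lambda A_i})^\beta\in(0,\infty),\qquad b_i=c_ie^{-\lambda A_i}/a_n ,$$
so that $\sum_{i>n}b_i^\beta=1$. The upper tail bound gives
$$\mathbb P\big(Q(M^n)>xa_n\big)\le\sum_{i>n}\Big(\mathbb P(b_i|\varepsilon_i|>x)+x^{-2}\mathbb E\big[b_i^2|\varepsilon_i|^2;\ b_i|\varepsilon_i|\le x\big]\Big)\le Cx^{-\beta}.$$
Since $\beta>1$, assumption 1 holds. Assumption 2 is immediate. By Theorem 4, $\sum_{i>n}b_i^2|\Pi\varepsilon_i|^2\to0$ in probability on $G$.

The lower tail bound shows that, given $\mathcal F_n$, this sum exceeds $1$ with probability at least $1-\prod_{i>n}(1-b_i^\beta/L)\ge1-e^{-1/L}$. Integrating over $\Lambda_n$ and letting $n\to\infty$ gives $\mathbb P(G)=0$. ∎

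## 5. Sharpness

In all the examples, $\gamma_n=c_n=1/n$.

**Strict differentiability cannot be weakened to differentiability, even for a locally Lipschitz gradient field.** Choose $w\in C_c^\infty(\mathbb R)$ with $w(s)=s^2$ on $[-1,1]$. Let $f=-\nabla g$, where
$$g(x,y)=-\frac{x^2}2+\frac{y^2}{16}+y^4w(x/y^2),$$
and the last term is $0$ when $y=0$. With $s=x/y^2$, the gradient of that term is $\big(y^2w'(s),\ y^3(4w(s)-2sw'(s))\big)$. It is $O(y^2)$ near the origin, and its derivatives are locally bounded.

So $f$ is locally Lipschitz, is smooth away from $0$, and satisfies $f(z)=\operatorname{diag}(1,-\frac18)z+O(|z|^2)$. On the cusp $\{|x|\le y^2\}$, however, $f(x,y)=(-x,-y/8)$.

Let $\varepsilon_n=(\xi_n,\xi_n')$ be independent and uniform on $\{\pm1\}^2$. The recursion for the linear field $(-x,-y/8)$, started at $(0,y_0)$, has solution
$$x_n=\frac1n\sum_{k\le n}\xi_k,\qquad y_n=\pi_n\Big(y_0+\sum_{k\le n}\frac{\xi'_k}{k\pi_k}\Big),\qquad\pi_n=\prod_{k\le n}\Big(1-\frac1{8k}\Big)\asymp n^{-1/8}.$$
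Almost surely the series in $y_n$ converges and $\sup_nn^{1/4}|x_n|<\infty$. So this sequence stays in the cusp with probability tending to $1$ as $y_0\to\infty$. On that event it coincides with (1) and converges to the saddle $0$.

**Moments of every order below two do not suffice.** Let $d=1$ and $f(x)=x$, and start from $X_N=0$. Put $d_n=n^{-1/2}\log n$ and $q_n=1/(n\log^2n)$. Take independent fair signs $\xi_{n+1}$ and Bernoulli variables $\eta_{n+1}$ of mean $q_n$, and set
$$\varepsilon_{n+1}=\xi_{n+1}-2X_n1_{\{|X_n|\le d_n\}}\big(1-\eta_{n+1}/q_n\big).$$
Then $\mathbb E_n\varepsilon_{n+1}=0$ and $\mathbb E_n|\varepsilon_{n+1}|\ge1$. For each $p\in[1,2)$, we have $\mathbb E_n|\varepsilon_{n+1}|^p\le C(1+d_n^pq_n^{1-p})$, which is bounded in $n$.

Consider the event that $\eta_n=0$ and $|\sum_{N<k\le n}\xi_k|\le nd_n$ for all $n>N$. Its probability tends to $1$ as $N\to\infty$, by $\sum q_n<\infty$ and Hoeffding's inequality. On this event, induction gives $X_n=n^{-1}\sum_{N<k\le n}\xi_k\to0$.

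**The lower bound in (N) cannot be replaced by a lower bound on the variance.** Take $f(x)=x$ and $X_1=0$. For $n\ge2$, let the $\varepsilon_n$ be independent, equal to $\pm n$ with probability $1/(2n^2)$ each, and $0$ otherwise. They have variance $1$, yet $X\equiv0$ with probability $1/2$.

**The remainder size $o(\sqrt{\gamma_n})$ is optimal up to an iterated logarithm.** Take $f(x)=x$, $X_0=0$, independent fair signs $\varepsilon_n$, and $r_{n+1}=-2X_n$. Then $X_n=n^{-1}\sum_{k\le n}\varepsilon_k\to0$, while $r_n=O(\sqrt{\gamma_n\log\log n})$ almost surely.
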